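# A short proof of the Kahouadji–Kamran–Tenenblat theorem on finite-order immersions of pseudo-spherical surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahouadji, Kamran and Tenenblat determined when the pseudo-spherical surfaces described by $u_t=F(u,u_x,u_{xx})$ or $u_{xt}=F(u,u_x)$ have local isometric immersions in $\mathbb R^3$ whose second fundamental form depends on a finite jet of $u$. Their proof works through the classifications of these equations. We give one short argument for both types, and it uses no classification. The idea is to apply a single elementary lemma twice: to the angles of the asymptotic lines, and then to their geodesic curvatures. The same argument covers evolution equations of every order $k\ge2$.

## 1. Setting and results

### The problem

All functions are smooth. Write $z_n=\partial_x^nu$ and $w_n=\partial_t^nu$, so that $z_0=w_0=u$. We consider two types of equation:

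$$
\text{(E)}\quad u_t=F(z_0,\dots,z_k),\quad k\ge2,\quad F_{z_k}\neq0;
\qquad\qquad
\text{(H)}\quad u_{xt}=F(u,u_x).
$$

The jet coordinates are $x,t,z_0,z_1,\dots$, together with $w_1,w_2,\dots$ in type (H). A function has *finite order* if it depends on finitely many of them. It is *universal* if it depends only on $x,t$. We write $dh=D_xh\,dx+D_th\,dt$, where $D_x,D_t$ are the total derivatives computed using the equation.

Suppose that the equation describes pseudo-spherical surfaces, with forms $\omega^n=f_{n1}dx+f_{n2}dt$. Thus

$$
d\omega^1=\omega^3\wedge\omega^2,\qquad d\omega^2=\omega^1\wedge\omega^3,\qquad d\omega^3=\omega^1\wedge\omega^2=\Delta\,dx\wedge dt. \tag{1}
$$

We work on a connected open set $\mathcal O$ of jet space on which $\Delta\ne0$.

Put $v=u$ in type (E) and $v=u_x$ in type (H). The theorems of [3] concern the forms of Chern–Tenenblat [1] and Rabelo–Tenenblat [2]. All these forms have the following shape, which is our only hypothesis on them.

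> **(A)** The coefficient $f_{21}=\eta$ is constant. The coefficients $f_{11},f_{31}$ are functions of $v$, with $(f_{11}',f_{31}')\neq(0,0)$. The coefficients $f_{12},f_{22},f_{32}$ are functions of $z_0,\dots,z_{k-1}$ in type (E), and of $u$ in type (H).

This is the starting point of the classifications in [1, 2]. Apart from $f_{21}=\eta$, it says that the equations (1), written for an arbitrary function $u$, contain $v_t$ and no derivative foreign to the type of equation.

A *finite-order immersion* is a triple $(a,b,c)$ of finite-order functions such that $\omega_{13}=a\omega^1+b\omega^2$ and $\omega_{23}=b\omega^1+c\omega^2$ satisfy the Gauss–Codazzi equations

$$
ac-b^2=-1,\qquad d\omega_{13}=\omega^3\wedge\omega_{23},\qquad d\omega_{23}=\omega_{13}\wedge\omega^3. \tag{2}
$$

As in [3], these are identities in the jet coordinates. By Bonnet's theorem, such a triple gives, for each solution $u$, a local isometric immersion of $(\omega^1)^2+(\omega^2)^2$ in $\mathbb R^3$ whose second fundamental form has coefficients $a,b,c$.

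**Theorem.** *Assume (1) and (A), and let $(a,b,c)$ be a finite-order immersion on $\mathcal O$. Then exactly one of the following holds.*

**(U)** *The forms satisfy $\omega^3=\varepsilon\omega^1$ and $\omega^2=\eta\,dx+\lambda\,dt$, with $\varepsilon=\pm1$ and $\lambda$ constant. The triple is universal, $a$ is nowhere zero, and for some constants $l,g$,*

$$
a=\pm\sqrt{lE-g^2E^2-1},\qquad b=gE,\qquad c=\frac{b^2-1}{a},\qquad E=e^{2\varepsilon(\eta x+\lambda t)}. \tag{3}
$$

**(S)** *The equation has type (H), and the forms satisfy $f_{11}'=f_{32}=0$. The equation is the sine-Gordon equation $u_{xt}=F_0\sin(mu+u_0)$, with constants $u_0$ and $F_0,m\ne0$. The triple depends on $u$ alone:*

$$
(a,b,c)=\pm\frac1\Delta\,\bigl(2\eta f_{22},\ -f_{11}f_{22}-\eta f_{12},\ 2f_{11}f_{12}\bigr). \tag{4}
$$

*Conversely, if the forms are as in (U), then (3) solves (2) wherever the radicand is positive. If the equation has type (H) and $f_{11}'=f_{32}=0$, then (4) solves (2).*

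The radicand in (3) is positive somewhere exactly when $l>2|g|$. It is then positive on a strip of the $(x,t)$-plane, or on a half-plane if $g=0$. The constants can be chosen so that this region contains any given point.

### Previous work

The main results of Kahouadji, Kamran and Tenenblat [3, Theorems 1 and 3] treat type (E) with $k=2$ and the Rabelo–Tenenblat forms of type (H). We state and deduce both in Section 4. Their proof examines the classified families in turn, using twelve lemmas (five quoted from [1, 2]) and five propositions.

The same authors extended the evolution result to all $k$. They proved universality in [4], and finished in [5] by treating five groups of equations from the classification in [1]. A 2026 account [9, §2.3] still calls this a difficult result. Other classes of equations are studied in [6, 7, 8]. The proofs in [3, 4, 5] are the only ones I know of the results considered here.

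### What is new

The main contribution is the proof. It treats (E) and (H) together, is the same for all $k$, and uses no result of [3, 4, 5]. It requires no Gauss–Codazzi computation for the individual classified families. For type (H) the statement is also more general, since it covers all forms satisfying (A), whether or not they occur in the list of [2].

The ingredients have a history. Lemma 1 is the classical fact that the asymptotic lines of a surface of curvature $-1$ form a Chebyshev net, as used by Hilbert [10]. Taking the asymptotic directions as unknowns is the Riemann-invariant method of Rozhdestvenskii [11] and Poznyak. Differentiating with respect to the highest jet variable is standard and is also the method of [3].

## 2. Two lemmas

Put

$$
\Omega=\omega^1+i\omega^2=X\,dx+Y\,dt,\qquad \Psi=-\omega_{23}+i\omega_{13},
$$

so that $X=f_{11}+i\eta$ and $Y=f_{12}+if_{22}$. The first two equations of (1) say that $\Omega$ solves the linear equation

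$$
d\Theta+i\,\omega^3\wedge\Theta=0. \tag{5}
$$

The two Codazzi equations in (2) say that $\Psi$ solves the same equation.

**Lemma 1 (asymptotic directions).** *Given a finite-order immersion, there are locally finite-order functions $\theta_1,\theta_2$ with $\sin(\theta_2-\theta_1)\neq0$, and a real coframe $\sigma_1,\sigma_2$, such that*

$$
\Omega=e^{i\theta_1}\sigma_1+e^{i\theta_2}\sigma_2,\qquad \Psi=e^{i\theta_1}\sigma_1-e^{i\theta_2}\sigma_2, \tag{6}
$$

$$
d\sigma_j=0,\qquad (d\theta_j+\omega^3)\wedge\sigma_j=0\qquad(j=1,2). \tag{7}
$$

*The coefficients $a,b,c$ are functions of $\theta_1,\theta_2$. So are the coefficients of $\sigma_1,\sigma_2$ in the coframe $\omega^1,\omega^2$.*

*Proof.* Identify $\mathbb C$ with $\mathbb R^2$. Then $\Psi=M\Omega$, where
$$M=\begin{pmatrix}-b&-c\\ a&b\end{pmatrix}$$
has trace $0$ and determinant $-1$. Choose unit eigenvectors $e^{i\theta_1},e^{i\theta_2}$ for its eigenvalues $1,-1$. They determine $M$, and expanding $\Omega$ in this basis gives (6).

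The forms $e^{i\theta_j}\sigma_j=\frac12(\Omega\pm\Psi)$ solve (5), so
$$d\sigma_j+i(d\theta_j+\omega^3)\wedge\sigma_j=0.$$
The real and imaginary parts are (7). ∎

By (7), there are finite-order functions $\kappa_1,\kappa_2$ such that

$$
d\theta_j+\omega^3=\kappa_j\sigma_j. \tag{8}
$$

They are the geodesic curvatures of the asymptotic lines. Put $\phi=\theta_2-\theta_1$. Since $d\omega^3=\omega^1\wedge\omega^2=\sin\phi\;\sigma_1\wedge\sigma_2$, applying $d$ to (8) gives

$$
(d\kappa_1+\sin\phi\;\sigma_2)\wedge\sigma_1=0,\qquad (d\kappa_2-\sin\phi\;\sigma_1)\wedge\sigma_2=0. \tag{9}
$$

These have the same form as the equations for $\theta_j$ in (7). The next lemma handles both systems.

**Lemma 2 (descent).** *Let $h=(h_1,h_2)$ have finite order and satisfy*
$$(dh_j+\rho_j)\wedge\sigma_j=0\qquad(j=1,2).$$
*Assume that $\rho_j$ and $\sigma_j$ are linear combinations of $\omega^1,\omega^2,\omega^3$ whose coefficients are functions of $(x,t,h)$, and that $\sigma_j=p_jdx+q_jdt$ is nowhere zero.*

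1. *In type (E), $h$ is universal.*
2. *In type (H), if $q_1q_2\ne0$, then $h$ is independent of $z_1,z_2,\dots$.*
3. *In type (H), if $p_1p_2\ne0$, then $h$ is independent of $u,w_1,w_2,\dots$.*

*Proof.* Write $\rho_j=r_jdx+\tilde r_jdt$. The equations read

$$
q_j(D_xh_j+r_j)=p_j(D_th_j+\tilde r_j). \tag{10}
$$

By (A), $p_j,r_j$ are functions of $x,t,h,v$. Likewise $q_j,\tilde r_j$ are functions of $x,t,h,z_0,\dots,z_{k-1}$ in type (E), and of $x,t,h,u$ in type (H). In each part we use downward induction on $\ell$, for $h_1$ and $h_2$ together.

*Part 1.* Suppose that $h$ is independent of $z_n$ for $n>\ell$, where $\ell\ge0$. Since $k\ge2$, the variable $z_{\ell+k}$ enters (10) only through $D_th_j$. Differentiating with respect to it gives
$$p_jF_{z_k}\,\partial h_j/\partial z_\ell=0.$$
On the open set where $\partial h_j/\partial z_\ell\ne0$, we therefore have $p_j=0$, hence $q_j\neq0$ and $D_xh_j+r_j=0$. Differentiating this last identity with respect to $z_{\ell+1}$ gives $\partial h_j/\partial z_\ell=0$. So that open set is empty.

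*Parts 2 and 3.* For $n\ge1$, the function $D_tz_n=D_x^{n-1}F$ involves only $u,z_1,\dots,z_n$, and $D_xw_n=D_t^{n-1}F$ involves only $z_1,w_0,\dots,w_{n-1}$.

If $h$ is independent of $z_n$ for $n>\ell\ge1$, the derivative of (10) with respect to $z_{\ell+1}$ is therefore $q_j\,\partial h_j/\partial z_\ell=0$. This proves part 2.

If $h$ is independent of $w_n$ for $n>\ell\ge0$, the derivative with respect to $w_{\ell+1}$ is $p_j\,\partial h_j/\partial w_\ell=0$. This proves part 3. ∎

## 3. Proof of the Theorem

Start in an arbitrary nonempty open subset of $\mathcal O$. In Steps 1–3 we may shrink it to a smaller ball. Apply Lemma 1 and write $\sigma_j=p_jdx+q_jdt$.

After shrinking, each of $p_1,p_2,q_1,q_2$ is either identically zero or nowhere zero. At most two vanish, because $p_1q_2-p_2q_1\ne0$. The number that vanish is the number of coordinate directions that are asymptotic. It matters only in type (H).

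### Step 1. Type (E), or type (H) with no vanishing coefficient

By Lemma 2 and (7), the angles $\theta_1,\theta_2$ are universal. Lemma 2 now applies to (9), so $\kappa_1,\kappa_2$ are universal too. Thus (8) reads

$$
d\theta_j+\omega^3=\kappa_j\sigma_j=A_j\omega^1+B_j\omega^2 \tag{11}
$$

with universal $A_j,B_j$.

Differentiating the $dx$-coefficient with respect to $v$ gives $f_{31}'=A_jf_{11}'$. By (A), $f_{11}'\ne0$. So $A_1=A_2=f_{31}'/f_{11}'$ is both universal and a function of $v$. It is therefore a constant $\varepsilon$.

Since $d\omega^3\ne0$, the function $\kappa_1$ is not identically zero, and we may assume that it is nowhere zero. Subtracting the two equations (11) gives
$$d\phi=(B_2-B_1)\,\omega^2=\kappa_2\sigma_2-\kappa_1\sigma_1\neq0.$$
Hence $\omega^2$ has universal coefficients, and so does $\omega^3-\varepsilon\omega^1=B_1\omega^2-d\theta_1$.

By (A), these two forms do not depend explicitly on $x,t$. They therefore have constant coefficients and are closed. By (1), this means
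$$\omega^1\wedge\omega^3=0,\qquad(\omega^1-\varepsilon\omega^3)\wedge\omega^2=0.$$
The form $\omega^1-\varepsilon\omega^3$ has zero wedge product with both $\omega^1$ and $\omega^2$, so it vanishes. Then $f_{11}'=\varepsilon f_{31}'=\varepsilon^2f_{11}'$, which gives $\varepsilon=\pm1$. We conclude that
$$\omega^3=\varepsilon\omega^1,\qquad \omega^2=ds,\qquad s=\eta x+\lambda t,$$
with $\lambda$ constant. Finally, (11) reduces to $d\theta_j=B_j\,ds$, so $a,b,c$ are functions of $s$.

### Step 2. Type (H) with exactly one vanishing coefficient is impossible

The argument is symmetric in the indices $1,2$, so let the vanishing coefficient be $p_2$ or $q_2$.

Suppose that $p_2=0$. By part 2 of Lemma 2, $\theta_1,\theta_2$ are independent of $u_x$. So is $q_1$, since $Y(u)=q_1e^{i\theta_1}+q_2e^{i\theta_2}$.

On the other hand, $X(u_x)=p_1e^{i\theta_1}$ shows that $p_1$ and $\theta_1$ are functions of $u_x$ alone. Hence $\theta_1$ is constant, and (8) gives
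$$\omega^3=\kappa_1\sigma_1,\qquad \kappa_1=f_{31}/p_1=f_{32}/q_1.$$
The first quotient depends on $u_x$ alone, and the second is independent of $u_x$. So $\kappa_1$ is constant and $d\omega^3=\kappa_1d\sigma_1=0$, contradicting (1).

If $q_2=0$, use part 3 of Lemma 2 instead. Now $\theta_1,\theta_2,p_1$ are independent of $u$, while $Y(u)=q_1e^{i\theta_1}$ makes $q_1,\theta_1$ functions of $u$ alone. Again $\theta_1$ is constant, the same two quotients show that $\kappa_1$ is constant, and $d\omega^3=0$.

### Step 3. Type (H) with two vanishing coefficients

One $\sigma_j$ is now a multiple of $dx$, and the other is a multiple of $dt$. By (6),

$$
\Psi=\pm(X\,dx-Y\,dt). \tag{12}
$$

This says that $M$ has eigenvectors $(f_{11},\eta)$ and $(f_{12},f_{22})$ with eigenvalues $\pm1$ and $\mp1$. Solving for $M$ shows that (12) is equivalent to (4).

Since $\Omega$ solves (5), the form (12) solves (5) if and only if $X\,dx$ does. Taking real and imaginary parts, this condition is

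$$
f_{11}'F=\eta f_{32},\qquad f_{11}f_{32}=0. \tag{13}
$$

On an open set where $f_{32}\ne0$, these equations would give $f_{11}=0$ and then $\eta=0$, contradicting $\Delta\ne0$. So $f_{32}=0$. The last equation of (1) becomes $-f_{31}'F=\Delta$, so $F\ne0$. Now (13) gives $f_{11}'=0$.

### Step 4. Passing to all of $\mathcal O$

Consider the three open sets on which, respectively, the conclusions of Step 1 with $\varepsilon=1$, of Step 1 with $\varepsilon=-1$, and of Step 3 hold locally. We have shown that their union is dense. On their closures we have, respectively,
$$f_{31}'=f_{11}',\qquad f_{31}'=-f_{11}',\qquad f_{11}'=0.$$
By (A), the three closures are disjoint. Since $\mathcal O$ is connected, one of them is all of $\mathcal O$. The corresponding identities hold throughout $\mathcal O$ by continuity.

### Step 5. The explicit formulas and the converse

*Case (U).* Suppose that $\omega^3=\varepsilon\omega^1$, $\omega^2=ds$, and that $a,b,c$ are locally functions of $s$. With a dot for $d/ds$, the system (2) becomes

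$$
ac-b^2=-1,\qquad \dot a=\varepsilon(a-c),\qquad \dot b=2\varepsilon b. \tag{14}
$$

At a zero of $a$, differentiating the first equation would give $-c^2=4b^2=4$. So $a$ is nowhere zero.

Put $W=a^2+b^2+1$. The first equation of (14) gives the identity
$$\dot W-2\varepsilon W=2a\bigl(\dot a-\varepsilon(a-c)\bigr)+2b\bigl(\dot b-2\varepsilon b\bigr).$$
Thus (14) is equivalent to $a\ne0$, $c=(b^2-1)/a$, $b=ge^{2\varepsilon s}$ and $W=le^{2\varepsilon s}$. This proves (3) and its converse.

*Case (S).* Suppose that the equation has type (H) and $f_{11}'=f_{32}=0$. Then (13) holds, so (4) satisfies the Codazzi equations. It satisfies the Gauss equation because the corresponding matrix $M$ has eigenvalues $1$ and $-1$. This proves the converse.

It remains to identify $F$. Equation (5) for $\Omega$ reads $Y'(u)\,u_x=-if_{31}(u_x)\,Y(u)$, and $Y\ne0$ since $\Delta\neq0$. Differentiating with respect to $u_x$ gives $Y'/Y=-if_{31}'$. The variables are separated, so $f_{31}'$ is a constant $m$, nonzero by (A), and $Y=Y_0e^{-imu}$. The last equation of (1) gives
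$$-mF=\Delta=\operatorname{Im}\bigl(\overline X\,Y_0\,e^{-imu}\bigr).$$
Since $\overline XY_0$ is a nonzero constant, $F=F_0\sin(mu+u_0)$ with $F_0\neq0$. The Theorem is proved. ∎

## 4. The theorems of Kahouadji, Kamran and Tenenblat

### Evolution equations

**Corollary 1** ([3, Theorem 1] for $k=2$; [4, 5] in general). *An equation of type (E), with forms as in [1], has a finite-order immersion only if it is*

$$
u_t=\frac{1}{f_{11,u}}\Bigl(\,\sum_{n=0}^{k-1}f_{12,z_n}z_{n+1}\mp(\lambda f_{11}-\eta f_{12})\Bigr),\qquad f_{11,u}\ne0,\quad f_{12,z_{k-1}}\neq0,
$$

*with $\omega^3=\pm\omega^1$ and $f_{22}=\lambda$ constant. In that case finite-order immersions exist locally. All of them are universal and are given by (3).*

*Proof.* Only (U) can occur, and then $f_{11,u}\ne0$ by (A). The first equation of (1) reads
$$D_xf_{12}-f_{11,u}F=\varepsilon(\lambda f_{11}-\eta f_{12}),$$
which is the stated equation. It also gives $f_{12,z_{k-1}}=f_{11,u}F_{z_k}\ne0$. The remaining assertions are part of the Theorem. ∎

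### Hyperbolic equations

The hyperbolic theorem of [3] concerns the following equations and forms from [2]. We need the list only to state that theorem and to see which entries satisfy (U) or (S). Here $z=u_x$ and $\eta\ne0$.

**(i)** $F=F(u)$ with $F''+\alpha F=0$, $\alpha\ne0$. The constants $A,B,Q$ satisfy $A^2-B^2=1/\alpha$ and $N=\alpha Q^2+\eta^2\ne0$. With $G=\alpha(QF'-\eta F)/N$,

$$
\omega^1=\alpha(AQ-Bz)\,dx+AG\,dt,\qquad \omega^3=\alpha(BQ-Az)\,dx+BG\,dt,
$$
$$
\omega^2=\eta\,dx+N^{-1}(\eta F'+\alpha QF)\,dt.
$$

**(ii)** $F=\nu e^{\delta u}R$, where $R=\sqrt{\beta+\gamma z^2}>0$ and $\nu\delta\gamma\ne0$. Here $\omega^2=\eta\,dx\pm\nu e^{\delta u}dt$.

- (a) For $\gamma\ne1$, with $A^2-B^2=(\gamma-1)/\delta^2$,
$$\omega^1=\delta A\,\omega^2-\frac{Bz\mp AR}{A^2-B^2}\,dx,\qquad \omega^3=\delta B\,\omega^2-\frac{Az\mp BR}{A^2-B^2}\,dx.$$
- (b) For $\gamma=1$ and $\beta=0$, with $A\neq0$ and $R=\pm z$,
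$$\omega^1=\delta A\,\omega^2+\tfrac12(\delta^2A+A^{-1})z\,dx,\qquad \omega^3=\delta A\,\omega^2+\tfrac12(\delta^2A-A^{-1})z\,dx.$$
The arXiv version of [3] places the sign $\pm$ differently in this $\omega^3$. We use only $f_{11}'$ and $f_{31}'$, which are unaffected.

**(iii)** $F=\mu u+\xi z+\tau$.

- (a) For $\mu=\xi=\tau=0$,
$$\omega^1=z\,dx,\qquad \omega^2=\omega^3=\eta\,dx+e^u dt.$$
- (b) For $\mu\ne0$, with a constant $T\ne0$,
$$\omega^1=\pm\omega^3=\frac T\mu\bigl(\pm\eta z\,dx+(\mu u+\tau)\,dt\bigr),\qquad \omega^2=\eta\,dx+(\mu/\eta\mp\xi)\,dt.$$
- (c) For $\mu=0$ and $(\xi,\tau)\ne(0,0)$,
$$\omega^1=\omega^3=\Bigl(\int\frac{dz}{F}\Bigr)dx+\frac{dt}\eta,\qquad\omega^2=\eta\,dx.$$

**Corollary 2** ([3, Theorem 3]). *For these forms the following hold.*

1. *In (i) with $\alpha>0$, a finite-order immersion exists exactly when $B=0$. Every such immersion depends only on $u$ and is given by (4).*
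2. *In (iii), a finite-order immersion exists locally exactly when $(\mu,\xi,\tau)\ne(0,0,0)$. Every such immersion is universal and is given by (3), with $\lambda=f_{22}$.*
3. *There is no finite-order immersion in (i) with $\alpha<0$, in (ii), or for $F=0$.*

*Proof.* All the listed forms satisfy (A). Those in (iii)(b) and (iii)(c) are visibly as in (U). In every other entry, $\omega^3=\pm\omega^1$ is impossible:

- in (i) and (ii)(a), it would force $A^2=B^2$;
- in (ii)(b), $(f_{11}')^2-(f_{31}')^2=\delta^2\neq0$;
- in (iii)(a), $f_{11}'=1$ and $f_{31}'=0$.

Alternative (S) requires $F=F_0\sin(mu+u_0)$ with $F_0,m\neq0$, which occurs only in (i) with $\alpha>0$. There $f_{11}'=-\alpha B$ and $f_{32}=BG$, so the forms are as in (S) exactly when $B=0$. The Theorem now gives all three assertions. ∎

Formulas (3) and (4) also recover the explicit coefficients in Propositions 2, 3 and 5 of [3].
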